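\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\qB}{\langle B\rangle}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ls}{\underline{\sigma}}
\newcommand{\us}{\overline{\sigma}}
\newcommand{\lS}{\underline{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Uniqueness, existence and non-existence for reflected $G$-BSDEs with an upper obstacle}
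\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Peng constructed a maximal solution of the reflected $G$-BSDE whose upper obstacle is a $G$-It\^o process. We prove that for every obstacle in $S_G^\beta(0,T)$, $\beta>1$, there is at most one solution and the penalization scheme converges. A solution exists whenever the obstacle is a semimartingale with uniformly bounded norm under the representing measures, and we give a necessary and sufficient condition for general obstacles. Existence fails for an obstacle $h(t,B_t)$ which is almost Lipschitz in $t$ and almost $C^{1,1}$ in $x$. We also answer negatively a question of Li and Song on the exact Skorohod condition, and extend the wellposedness result to two obstacles.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) began with Pardoux and Peng \cite{PP}. El Karoui, Kapoudjian, Pardoux, Peng and Quenez \cite{KKPPQ} added the constraint that the solution stay on one side of an obstacle. In their setting every continuous, square integrable obstacle leads to a unique solution, and a change of sign turns an upper obstacle into a lower one.

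Peng's $G$-expectation \cite{P19} describes a Brownian motion with uncertain volatility. BSDEs driven by this process ($G$-BSDEs) were solved by Hu, Ji, Peng and Song \cite{HJPS}. They contain an extra term, a nonincreasing $G$-martingale, which destroys the symmetry between the two kinds of obstacle. Li, Peng and Soumana Hima \cite{LPSH} obtained existence and uniqueness for a lower obstacle. For an upper obstacle $S$, Li and Peng \cite{LP} considered
\[
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds+\int_t^T g(s,Y_s,Z_s)d\qB_s-\int_t^T Z_sdB_s+A_T-A_t,\qquad Y_t\le S_t,
\]
where $-A$ is a $G$-submartingale of finite variation and $-\int_0^\cdot(S-Y)dA$ is a nonincreasing $G$-martingale. They assumed that $S$ is a $G$-It\^o process, and that the suprema in time of its coefficients and of $f(\cdot,0,0)$, $g(\cdot,0,0)$ have a moment of order $\beta>2$. They found a maximal solution and left uniqueness open.

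Later work concerns two obstacles. Li and Song \cite{LS} proved wellposedness in the class of solutions satisfying an approximate Skorohod condition, which implies the conditions of \cite{LP}. They allow a nonincreasing $G$-martingale in the upper obstacle, and they ask whether their solution satisfies an exact Skorohod condition. Li and Ning \cite{LN} allow a further nonincreasing term, and Li, Luo and Zhu \cite{LLZ} treat quadratic generators under a similar hypothesis. All these proofs need the overshoot of the penalized solutions to be of order $1/n$. Accordingly the finite variation part $V$ of the upper obstacle must satisfy $dV_t\le b_tdt$ with $\sup_t|b_t|$ integrable. This excludes even the call payoff $(B_t-a)^+$. In the framework of second order BSDEs, semimartingale upper obstacles were considered by Matoussi, Piozin and Possama\"i \cite{MPP}. There the finite variation term is defined separately under each measure, the minimality condition is different, and the estimate of the total variation was withdrawn in \cite{MPZ}.

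We determine how much of the classical theorem survives for an upper obstacle. Under the usual Lipschitz assumptions, with any exponent $\beta>1$, Theorem \ref{main} gives uniqueness for \emph{every} obstacle $S\in S_G^\beta(0,T)$. In particular, the maximal solution of \cite{LP} is the only solution. The penalized solutions always converge, to a limit $Y^\infty$. A solution exists if $S$ is a semimartingale under each representing measure, with a uniform moment bound on the variation of its drift. In general, a solution whose variation has a moment of order greater than one exists if and only if such a semimartingale lies between $Y^\infty$ and $S$.

Unlike uniqueness, existence does need a hypothesis. It holds for bounded obstacles $h(t,B_t)$ when $h$ is Lipschitz in $t$ and $\partial_xh$ is Lipschitz in $x$. Theorem \ref{nonex} shows that it fails when ``Lipschitz'' is replaced by ``H\"older of every exponent less than one'', however small the volatility uncertainty is. Theorem \ref{noSC} shows that the exact Skorohod condition can fail under the assumptions of \cite{LP,LS}.

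The positive results rest on three observations. First, a continuous $G$-submartingale of finite variation is nondecreasing under a suitable representing measure. This reduces comparison to a classical argument and gives an estimate that does not involve $A$. Second, the variation of $A$ can be bounded on the reflected equation itself, by the local time argument of \cite{KKPPQ}, so a rate of penalization is needed only for very simple data. Third, a minimax argument approximates a semimartingale obstacle by It\^o processes under all measures at once.

Section 2 collects the preliminaries. Section 3 contains the comparison theorem and Section 4 the approximation of semimartingales. The main theorem is stated and proved in Section 5. The counterexamples are in Section 6, and Section 7 treats two obstacles.

\section{Preliminaries}

We work with a one-dimensional $G$-Brownian motion, and refer to \cite{HJPS,P19} for background.

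\subsection{$G$-expectation}

Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\mathbb{R})$, let $(\cF_t)$ be its filtration, and let
\[
G(a)=\tfrac12(\us^2a^+-\ls^2a^-),\qquad 0<\ls\le\us .
\]
The space $L_{ip}(\Omega_t)$ consists of the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. Its completion under $\hE[|\cdot|^p]^{1/p}$ is $L_G^p(\Omega_t)$, and $\hE_t$ is the conditional $G$-expectation. A process with $X_t\in L_G^1(\Omega_t)$ is a $G$-submartingale if $\hE_t[X_s]\ge X_t$ for $t\le s$, and a $G$-martingale if equality holds.

Let $\cP$ be the set of \emph{all} probability measures on $\Omega_T$ under which $B$ is a martingale and $d\qB_t=v_tdt$ with $\ls^2\le v_t\le\us^2$. Put $\cP(t,P)=\{Q\in\cP:Q=P\text{ on }\cF_t\}$.

\begin{theorem}[\cite{DHP,DNS}]\label{rep}
The set $\cP$ is convex and weakly compact, and $\hE[\zeta]=\sup_{P\in\cP}E_P[\zeta]$ for $\zeta\in L_G^1(\Omega_T)$.
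\end{theorem}

We use three consequences. For $\zeta\in L_G^1(\Omega_T)$ the map $P\mapsto E_P[\zeta]$ is continuous on $\cP$, as a uniform limit of continuous maps. Hence $\cP$ is convex and weak$^*$ compact in the dual of $L_G^1(\Omega_T)$, and by separation every linear functional dominated by $\hE$ equals $E_Q$ for some $Q\in\cP$. Finally, since $\hE[\eta(\zeta-\hE_t[\zeta])]=0$ for $0\le\eta\in L_{ip}(\Omega_t)$,
\begin{equation}\label{cond}
E_P[\zeta|\cF_t]\le\hE_t[\zeta]\quad P\text{-a.s.},\qquad P\in\cP .
\end{equation}

Unless a measure is specified, relations hold quasi-surely (q.s.), that is, a.s. under each $P\in\cP$. Stochastic calculus under $P$ refers to the usual augmentation $\mathbb{F}^P=(\cF^P_t)$. For any random variable we write $\|\zeta\|_p=\sup_{P\in\cP}E_P[|\zeta|^p]^{1/p}$. We need Song's maximal inequality, in its homogeneous form.

\begin{theorem}[\cite{S11}]\label{doob}
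If $1\le\alpha<\gamma$, there is a constant $C$ such that $\hE[\sup_t\hE_t[|\zeta|^\alpha]]\le C\|\zeta\|_\gamma^\alpha$ for all $\zeta\in L_G^\gamma(\Omega_T)$.
\end{theorem}

\subsection{$G$-It\^o calculus}

Write $X^*=\sup_{t\le T}|X_t|$ and
\[
\|X\|_{S^p}=\|X^*\|_p,\qquad \|\eta\|_{H^p}=\Big\|\Big(\int_0^T\eta_s^2ds\Big)^{1/2}\Big\|_p,\qquad \|\eta\|_{M^p}=\Big\|\Big(\int_0^T|\eta_s|^pds\Big)^{1/p}\Big\|_p .
\]
Let $M_G^0$ be the space of step processes $\sum_i\eta_i\one_{[t_i,t_{i+1})}$ with $\eta_i\in L_{ip}(\Omega_{t_i})$. Its completions under the last two norms are $H_G^p$ and $M_G^p$. The space $S_G^p=S_G^p(0,T)$ is the completion under the first norm of the space $S_G^0$ of processes $h(t,B_{t_1\wedge t},\dots,B_{t_n\wedge t})$ with $h$ bounded and Lipschitz. Its elements have continuous paths. If $A$ has finite variation and $A_0=0$, then $A=A^\uparrow-A^\downarrow$ is its Jordan decomposition and $\Var(A)=A^\uparrow_T+A^\downarrow_T$.

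For $X\in S_G^p$, $p>1$, let $X^{(m)}$ be the step process equal to $X_{iT/m}$ on $[iT/m,(i+1)T/m)$. By \cite[Lemma 3.2]{HJPS},
\begin{equation}\label{uc}
\|X-X^{(m)}\|_{S^p}\to0 .
\end{equation}
It follows that $X^*\in L_G^p(\Omega_T)$, that the running minimum of $X$ is in $S_G^p$, and that the moving averages
\begin{equation}\label{avg}
(J_kX)_t=k\int_{t-1/k}^tX_{s\vee0}\,ds=X_0+\int_0^tk(X_s-X_{(s-1/k)\vee0})ds
\end{equation}
converge to $X$ in $S_G^p$. Consequently the class
\[
\cI=\Big\{R=R_0+\int_0^\cdot b_sds+\int_0^\cdot\sigma_sdB_s:\ R_0\in\mathbb{R},\ b,\sigma\in M_G^0\Big\}
\]
is dense in $S_G^p$. The next two lemmas are standard; compare \cite{HJPS,LS}.

\begin{lemma}\label{energy}
Let $p>1$ and $X=X_0+\int_0^\cdot\eta dB+V$, where $\eta\in H_G^p$ and $V$ is continuous, adapted and of finite variation. Then
$\|\eta\|_{H^p}^2\le C\|X\|_{S^p}(\|X\|_{S^p}+\|\Var(V)\|_p)$, with $C=C(p,G)$.
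\end{lemma}

\begin{proof}
It\^o's formula gives $\ls^2\int_0^T\eta^2ds\le(X^*)^2+2X^*\Var(V)+2|\int_0^TX\eta dB|$. Raise this to the power $p/2$ and use the Burkholder--Davis--Gundy (BDG) and Cauchy--Schwarz inequalities under each $P$. We get
\[
\|\eta\|_{H^p}^2\le C\|X\|_{S^p}\big(\|X\|_{S^p}+\|\Var(V)\|_p+\|\eta\|_{H^p}\big),
\]
and Young's inequality absorbs the last term.
\end{proof}

\begin{lemma}\label{stieltjes}
Let $p,q>1$ be conjugate, $H\in S_G^q$, $A\in S_G^p$ and $\|\Var(A)\|_p<\infty$. Then $\int_0^\cdot HdA\in S_G^1$. If $\|H^k-H\|_{S^q}\to0$, $\|A^k-A\|_{S^p}\to0$ and $\sup_k\|\Var(A^k)\|_p<\infty$, then $\|\int_0^\cdot H^kdA^k-\int_0^\cdot HdA\|_{S^1}\to0$.
\end{lemma}

\begin{proof}
The Riemann sums $\int_0^\cdot H^{(m)}dA$ lie in $S_G^1$ and converge to $\int_0^\cdot HdA$ by \eqref{uc}. The norm in the second assertion is at most
\[
\|H^k-H^{(m)}\|_{S^q}\|\Var(A^k)\|_p+2m\|H\|_{S^q}\|A^k-A\|_{S^p}+\|H^{(m)}-H\|_{S^q}\|\Var(A)\|_p .
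\]
Let $k\to\infty$ and then $m\to\infty$.
\end{proof}

Throughout, terminal values and generators satisfy the following conditions for some $\beta>1$ and $L>0$.
\begin{description}
\item[(H1)] $\xi\in L_G^\beta(\Omega_T)$, and $f(\cdot,y,z),g(\cdot,y,z)\in M_G^\beta$ for all $y,z$.
\item[(H2)] $|f(t,y,z)-f(t,y',z')|+|g(t,y,z)-g(t,y',z')|\le L(|y-y'|+|z-z'|)$.
\end{description}
These conditions remain true when $\beta$ is decreased. They imply that $f(\cdot,Y,Z),g(\cdot,Y,Z)\in M_G^\beta$ for $Y,Z\in M_G^\beta$. We say that $(Y,Z,A)$ satisfies
\begin{equation}\label{eq}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds+\int_t^T g(s,Y_s,Z_s)d\qB_s-\int_t^T Z_sdB_s+A_T-A_t
\end{equation}
\emph{with order} $\alpha>1$ if this identity holds, $Y,A\in S_G^\alpha$, $Z\in H_G^\alpha$, $A_0=0$ and $\Var(A)<\infty$ q.s. No moment of $\Var(A)$ is required.

\begin{theorem}[\cite{HJPS}]\label{gbsde}
Under (H1) and (H2) there is a unique triple $(Y,Z,K)$ such that $K$ is a nonincreasing $G$-martingale and $(Y,Z,-K)$ satisfies \eqref{eq} with every order $\alpha\in(1,\beta)$.
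\end{theorem}

\section{A comparison theorem}

We begin by describing $G$-submartingales of finite variation through their paths. Optimal measures play a related role in the stopping games of Nutz and Zhang \cite{NZ}.

\begin{lemma}\label{select}
Let $X\in S_G^1$ have paths of finite variation. Then $X$ is a $G$-submartingale if and only if, for all $t\in[0,T]$ and $P\in\cP$, there is $Q\in\cP(t,P)$ such that $X$ is $Q$-a.s. nondecreasing on $[t,T]$.
\end{lemma}

\begin{proof}
If such a $Q$ exists, \eqref{cond} gives $\hE_t[X_s]\ge X_t$ $Q$-a.s. for $s\ge t$. Both sides are $\cF_t$-measurable, so this also holds $P$-a.s. This proves sufficiency.

Conversely, let $X$ be a $G$-submartingale and fix $t$ and $P$. The functional $\rho(\zeta)=E_P[\hE_t[\zeta]]$ is sublinear on $L_G^1(\Omega_T)$, and $\rho\le\hE$. Let $\mathcal{C}$ be the convex cone of sums
\[
c=\sum_{i=0}^{m-1}\eta_i(X_{s_{i+1}}-X_{s_i}),\qquad t=s_0<\dots<s_m=T,\quad 0\le\eta_i\in L_{ip}(\Omega_{s_i}).
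\]
Conditioning successively at $s_{m-1},\dots,s_0$ shows that $\rho\ge0$ on $\mathcal{C}$. Therefore $\pi(\zeta)=\inf_{c\in\mathcal{C}}\rho(\zeta+c)$ satisfies $-\rho(-\zeta)\le\pi(\zeta)\le\rho(\zeta)$ and is sublinear. By the Hahn--Banach theorem it dominates a linear functional. That functional is dominated by $\hE$, so it equals $E_Q$ for some $Q\in\cP$.

For $\zeta\in L_{ip}(\Omega_t)$ we have $E_Q[\pm\zeta]\le\rho(\pm\zeta)=E_P[\pm\zeta]$, so $Q\in\cP(t,P)$. For $c\in\mathcal{C}$ we have $E_Q[-c]\le\pi(-c)\le0$, so $X$ is a $Q$-submartingale on $[t,T]$. By continuity it is one for $\mathbb{F}^Q$ as well. The martingale in its Doob--Meyer decomposition is continuous and of finite variation, hence constant. Thus $X$ is nondecreasing on $[t,T]$, $Q$-a.s.
\end{proof}

\begin{theorem}\label{comp}
For $i=1,2$, let $(\xi^i,f^i,g^i)$ satisfy (H1) and (H2), and let $(Y^i,Z^i,A^i)$ satisfy the corresponding equation \eqref{eq} with some order. Let $D\in S_G^\beta$ and $\delta\in M_G^\beta$ be nonnegative, with $f^1-f^2\le\delta$ and $g^1-g^2\le\delta$. Suppose that for all $t$ and $P\in\cP$ there is $Q\in\cP(t,P)$ such that
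\begin{equation}\label{sign}
\one_{\{Y^1-Y^2>D\}}\,d(A^1-A^2)\le0\quad\text{on }[t,T],\quad Q\text{-a.s.}
\end{equation}
Then for $1<\alpha<\beta$, with $C=C(\alpha,\beta,T,L,G)$,
\[
\|(Y^1-Y^2)^+\|_{S^\alpha}\le C\big(\|(\xi^1-\xi^2)^+\|_\beta+\|D\|_{S^\beta}+\|\delta\|_{M^\beta}\big).
\]
\end{theorem}

\begin{proof}
Put $\hat Y=Y^1-Y^2$, $\hat Z=Z^1-Z^2$, $\kappa=1+\us^2$ and
\[
\Theta=(\xi^1-\xi^2)^++D^*+\kappa\int_0^T\delta_sds\in L_G^\beta(\Omega_T).
\]
Fix $t$ and $P$, and work under the measure $Q$ of \eqref{sign}. Let $\tau=\inf\{s\ge t:\hat Y_s\le D_s\}\wedge T$. On $[t,\tau)$ we have $\hat Y>D\ge0$, hence
\[
d\hat Y_s\ge-\kappa(\delta_s+L\hat Y_s+L|\hat Z_s|)ds+\hat Z_sdB_s .
\]
Let $\theta_s=\kappa L\,\mathrm{sgn}(\hat Z_s)/v_s$, and let $\Gamma$ solve $d\Gamma_s=\Gamma_s(\kappa Lds+\theta_sdB_s)$ on $[t,T]$ with $\Gamma_t=1$. Since $\theta$ is bounded, each conditional moment of $\Gamma^*=\sup_{[t,T]}\Gamma$ given $\cF_t$ is bounded by a constant independent of $t$ and $Q$. By It\^o's formula,
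\[
d(\Gamma_s\hat Y_s)\ge-\kappa\Gamma_s\delta_sds+\Gamma_s(\hat Z_s+\theta_s\hat Y_s)dB_s\quad\text{on }[t,\tau].
\]
So $\Gamma\hat Y+\kappa\int_t^\cdot\Gamma\delta ds$, stopped at $\tau$, is a local submartingale. Its supremum is integrable because $\hat Y^*$ has a moment of order greater than one, so it is a submartingale. As $\hat Y_\tau\le D^*+(\xi^1-\xi^2)^+$, we obtain $\hat Y_t\le E_Q[\Gamma^*\Theta|\cF_t]$. H\"older's inequality and \eqref{cond} now give
\[
(\hat Y_t^+)^\alpha\le C\,\hE_t[\Theta^\alpha]
\]
$Q$-a.s., and therefore $P$-a.s. Thus this inequality holds q.s. Take the supremum over rational $t$ and apply Theorem \ref{doob}.
\end{proof}

\section{Approximation of semimartingales}

\begin{definition}
For $\beta>1$, let $\cQ^\beta$ be the space of those $X\in S_G^\beta$ which are semimartingales under every $P\in\cP$ and whose finite variation parts $V^P$ satisfy
\[
\Lambda:=\sup_{P\in\cP}E_P[\Var(V^P)^\beta]<\infty .
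\]
\end{definition}

Norms of this type were studied by Pham and Zhang \cite{PZ}. The definition asks nothing of the martingale parts, and no regularity of $V^P$ in $\omega$. The next result shows that such regularity is automatic.

\begin{proposition}\label{approx}
Let $X\in\cQ^\beta$. There are $R^k=X_0+\int_0^\cdot b^kds+\int_0^\cdot\sigma^kdB\in\cI$ such that
\begin{equation}\label{Rk}
R^k\to X\text{ in }S_G^\beta,\qquad\sup_k\Big\|\int_0^T|b^k_s|ds\Big\|_\beta<\infty,
\end{equation}
and $\sigma^k$ converges in $H_G^\beta$ to some $\sigma$. Moreover $X=X_0+\int_0^\cdot\sigma dB+V$, with $V\in S_G^\beta$ and $\|\Var(V)\|_\beta<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $P\in\cP$. Let $\mathcal{K}_P$ be the set of continuous $\mathbb{F}^P$-adapted processes $U$ with the following property: for each $\varepsilon>0$ there is $R\in\cI$, with $R_0=X_0$ and drift $b$, such that
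\[
E_P[((U-R)^*)^\beta]\le\varepsilon,\qquad E_P\Big[\Big(\int_0^T|b_s|ds\Big)^\beta\Big]\le\Lambda+\varepsilon .
\]
This set is closed for the norm $E_P[(U^*)^\beta]^{1/\beta}$. It contains $X_0+\int_0^\cdot\eta dB+V$ whenever $\eta$ is progressive with $E_P[(\int_0^T\eta^2ds)^{\beta/2}]<\infty$, and $V$ is continuous and adapted with $V_0=0$ and $E_P[\Var(V)^\beta]\le\Lambda$. Indeed, the averages \eqref{avg} satisfy $\Var(J_kV)\le\Var(V)$, and they converge to $V$ in the above norm by dominated convergence. Under the single measure $P$, the process $\eta$ and the density of $J_kV$ can then be approximated by elements of $M_G^0$.

\emph{Step 2.} We show that $X\in\mathcal{K}_P$. Some care is needed because $P$ may lack the martingale representation property. Choose $\mathbb{F}^P$-adapted step processes $v^k$, on deterministic grids and with values in $[\ls^2,\us^2]$, which converge to $v$ in $dt\otimes P$-measure. Set $B^k=\int_0^\cdot(v^k/v)^{1/2}dB$. The law $P^k$ of $B^k$ belongs to $\cP$, and $E_P[((B^k-B)^*)^\beta]\to0$ by the BDG inequality. Every $X'\in S_G^0$ is a Lipschitz function of the path, so
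\[
\limsup_kE_P\big[((X(B^k)-X)^*)^\beta\big]^{1/\beta}\le2\|X-X'\|_{S^\beta}.
\]
The right side can be made arbitrarily small. It therefore suffices to prove that $X(B^k)\in\mathcal{K}_P$.

Under $P^k$, the density $v$ of $\qB$ is constant on each interval $[t_i,t_{i+1})$ of the grid, and its value there is $\cF^{P^k}_{t_i}$-measurable. On that interval $\mathbb{F}^{P^k}$ is thus generated by $\cF^{P^k}_{t_i}$ and the increments of the Brownian motion $\int v^{-1/2}dB$. We apply It\^o's representation theorem with an independent initial $\sigma$-field on each interval. It shows that every \emph{continuous} local martingale under $P^k$, starting from zero, is an integral with respect to $B$. Hence $X=X_0+\int_0^\cdot\eta dB+V^{P^k}$ under $P^k$, and $E_{P^k}[(\int_0^T\eta^2ds)^{\beta/2}]<\infty$ by the BDG inequality. Taking $(\cF_t)$-predictable versions and substituting $B^k$ for the path, we obtain
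\[
X(B^k)=X_0+\int_0^\cdot\eta(B^k)(v^k/v)^{1/2}dB+V^{P^k}(B^k)\quad P\text{-a.s.}
\]
This process is in $\mathcal{K}_P$ by Step 1.

\emph{Step 3.} For $k\ge1$, $P\in\cP$ and $b,\sigma\in M_G^0$, let $R=X_0+\int_0^\cdot bds+\int_0^\cdot\sigma dB$ and
\[
\Psi_k(P;b,\sigma)=E_P\Big[k((X-R)^*)^\beta+\Big(\int_0^T|b_s|ds\Big)^\beta\Big].
\]
The integrand is in $L_G^1(\Omega_T)$. Hence $\Psi_k$ is affine and continuous in $P$ on the compact convex set $\cP$. It is also convex in $(b,\sigma)$. Fan's minimax theorem \cite{Fan} and Step 2 give
\[
\inf_{b,\sigma}\max_P\Psi_k=\max_P\inf_{b,\sigma}\Psi_k\le\Lambda .
\]
Choosing $(b^k,\sigma^k)$ with $\max_P\Psi_k\le\Lambda+1$ proves \eqref{Rk}. Lemma \ref{energy}, applied to $R^k-R^j$, shows that $\sigma^k$ is a Cauchy sequence in $H_G^\beta$. Then $\int_0^\cdot b^kds$ converges in $S_G^\beta$ to some $V$. The bound on $\Var(V)$ follows from the lower semicontinuity of the variation and Fatou's lemma under each $P$.
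\end{proof}

\begin{remark}\label{examples}
The space $\cQ^\beta$ contains the upper obstacles of \cite{LN,LP,LS}. It also contains $(B_t-a)^+$ and $\max_{s\le t}B_s$, whose finite variation parts are increasing and singular. Finally, let $h$ be bounded and Lipschitz in $t$, with $\partial_xh$ Lipschitz in $x$. Mollification and It\^o's formula give a constant $C$ such that, under every $P\in\cP$, $h(t,B_t)+Ct$ is a submartingale and $h(t,B_t)-Ct$ is a supermartingale. Hence $h(t,B_t)\in\cQ^\beta$.
\end{remark}

\section{Reflected $G$-BSDE with an upper obstacle}

In addition to (H1) and (H2), we assume only
\begin{description}
\item[(H3)] $S\in S_G^\beta$ and $\xi\le S_T$.
\end{description}

\begin{definition}\label{def}
A solution of order $\alpha>1$ of the reflected $G$-BSDE with parameters $(\xi,f,g,S)$ is a triple $(Y,Z,A)$ such that
\begin{description}
\item[(i)] $(Y,Z,A)$ satisfies \eqref{eq} with order $\alpha$;
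\item[(ii)] $-A$ is a $G$-submartingale;
\item[(iii)] $Y\le S$ and $\one_{\{Y<S\}}dA\ge0$.
\end{description}
A solution is a solution of some order.
\end{definition}

In place of $\one_{\{Y<S\}}dA\ge0$, Li and Peng \cite{LP} impose the martingale condition
\begin{description}
\item[(MC)] $-\int_0^\cdot(S_s-Y_s)dA_s$ is a nonincreasing $G$-martingale.
\end{description}
Clearly each of their solutions is a solution in our sense. We use (iii) because it involves no product that could fail to be integrable when $\beta\le2$. In their range $\beta>2$ we recover (MC).

Let $(Y^n,Z^n,K^n)$ be given by Theorem \ref{gbsde} for the terminal value $\xi$ and the generators $f-n(y-S_t)^+$ and $g$. Set
\[
A^n_t=-K^n_t-n\int_0^t(Y^n_s-S_s)^+ds .
\]
Then $(Y^n,Z^n,A^n)$ satisfies (i) and (ii) for $(\xi,f,g)$. The penalty vanishes on $\{Y^n<S\}$, so
\begin{equation}\label{pen}
(Y^n,Z^n,A^n)\text{ is a solution with parameters }(\xi,f,g,S\vee Y^n).
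\end{equation}

\begin{theorem}\label{main}
Assume (H1)--(H3) with $\beta>1$.
\begin{description}
\item[(a)] The reflected $G$-BSDE with parameters $(\xi,f,g,S)$ has at most one solution.
\item[(b)] There is a process $Y^\infty\le S$ such that $Y^n\to Y^\infty$ in $S_G^\alpha$ for all $\alpha\in(1,\beta)$. If $(Y,Z,A)$ is a solution, then $Y=Y^\infty$.
\item[(c)] If $S\in\cQ^\beta$, a solution exists. For every $\alpha\in(1,\beta)$ it has order $\alpha$ and $\|\Var(A)\|_\alpha<\infty$. If $\beta>2$, it satisfies (MC).
\item[(d)] For general $S$, a solution with $\|\Var(A)\|_\alpha<\infty$ for some $\alpha>1$ exists if and only if there are $\gamma>1$ and $X\in\cQ^\gamma$ with $Y^\infty\le X\le S$.
\end{description}
\end{theorem}

We prepare the proof with four lemmas. The first contains both the comparison principle and Lipschitz dependence on the data.

\begin{lemma}\label{stab}
For $i=1,2$, let $(Y^i,Z^i,A^i)$ be a solution for parameters $(\xi^i,f^i,g^i,S^i)$ satisfying (H1)--(H3). Suppose that $f^1-f^2\le\delta$ and $g^1-g^2\le\delta$, where $0\le\delta\in M_G^\beta$. Then for $1<\alpha<\beta$, with the constant of Theorem \ref{comp},
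\[
\|(Y^1-Y^2)^+\|_{S^\alpha}\le C\big(\|(\xi^1-\xi^2)^+\|_\beta+\|(S^1-S^2)^+\|_{S^\beta}+\|\delta\|_{M^\beta}\big).
\]
\end{lemma}

\begin{proof}
Let $D=(S^1-S^2)^+$. On $\{Y^1-Y^2>D\}$ we have $Y^2<S^1-D\le S^2$, so $dA^2\ge0$ there. By Lemma \ref{select}, $dA^1\le0$ on $[t,T]$ under some $Q\in\cP(t,P)$. Thus \eqref{sign} holds.
\end{proof}

For $R\in\cI$ with coefficients $b,\sigma$, and for $m\ge0$, define
\[
\delta^{R,m}_s=(f(s,R_s,\sigma_s)+b_s-m)^++(g(s,R_s,\sigma_s)-m)^+,\qquad c_m=(m+1)(1+\us^2).
\]
Bounded processes are dense in $M_G^\beta$, so $\|\delta^{R,m}\|_{M^\beta}\to0$ as $m\to\infty$.

\begin{lemma}\label{barrier}
For $1<\alpha<\beta$ and $n\ge Lc_m$, with $C=C(\alpha,\beta,T,L,G)$,
\[
\|(Y^n-R-c_m/n)^+\|_{S^\alpha}\le C\big(\|S-R\|_{S^\beta}+\|\delta^{R,m}\|_{M^\beta}\big).
\]
\end{lemma}

\begin{proof}
Let $Y'=R+c_m/n$, $f'=f-\delta^{R,m}$ and $g'=g-\delta^{R,m}$. Then $(Y',\sigma,A')$ satisfies \eqref{eq} for $(Y'_T,f',g')$, where
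\[
dA'_s=-\big(b_s+f'(s,Y'_s,\sigma_s)\big)ds-g'(s,Y'_s,\sigma_s)d\qB_s\ge-(m+1)(ds+d\qB_s)\ge-c_mds .
\]
Put $D=(S-R)^+$, so that $\xi-Y'_T\le D_T$. By Lemma \ref{select}, the nonincreasing process $K^n$ is constant on $[t,T]$ under some $Q\in\cP(t,P)$. On $\{Y^n-Y'>D\}$ we have $Y^n-S>c_m/n$. Hence, under $Q$ and after time $t$, $dA^n\le-c_mds\le dA'$ on this set. Theorem \ref{comp} gives the claim.
\end{proof}

The next lemma adapts \cite[Proposition 4.2]{KKPPQ}.

\begin{lemma}\label{LS}
Suppose that $S=S_0+\int_0^\cdot\sigma dB+V$, where $\sigma\in H_G^\beta$ and $V$ has finite variation. Put
\[
W=V+\int_0^\cdot f(s,S_s,\sigma_s)ds+\int_0^\cdot g(s,S_s,\sigma_s)d\qB_s .
\]
Then every solution satisfies $dA^\downarrow\le\one_{\{Y=S\}}dW^\uparrow$.
\end{lemma}

\begin{proof}
Under each $P\in\cP$, the process $U=S-Y$ is a nonnegative continuous semimartingale with
\[
dU=(\sigma-Z)dB+dV+f(s,Y,Z)ds+g(s,Y,Z)d\qB+dA .
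\]
The occupation times formula gives $\int_0^T\one_{\{U=0\}}d\langle U\rangle=0$, so $Z=\sigma$ a.e. on $\{U=0\}$. Therefore $\one_{\{U=0\}}dU=\one_{\{U=0\}}(dW+dA)$. By Tanaka's formula, $\int_0^\cdot\one_{\{U=0\}}dU$ is half the local time of $U$ at zero, which is nondecreasing. So $dA\ge-dW^\uparrow$ on $\{U=0\}$. On $\{U>0\}$ we have $dA\ge0$ by (iii).
\end{proof}

\begin{lemma}\label{closure}
Let $1<\alpha<\beta$, and let $(Y^k,Z^k,A^k)$ satisfy \eqref{eq} with order $\alpha$ for $(\xi^k,f-\delta^k,g-\delta^k)$. Assume that $\delta^k\to0$ in $M_G^\alpha$, that $Y^k\to Y$ in $S_G^\alpha$, and that $\sup_k\|(A^k)^\downarrow_T\|_\alpha<\infty$. Then $\sup_k\|\Var(A^k)\|_\alpha<\infty$, and $(Z^k,A^k)$ converges in $H_G^\alpha\times S_G^\alpha$ to some $(Z,A)$. The triple $(Y,Z,A)$ satisfies \eqref{eq} for $(Y_T,f,g)$, and $\|\Var(A)\|_\alpha<\infty$.

If each triple satisfies (ii), so does the limit. If each satisfies (iii) for an obstacle $S^k$, and $S^k\to S$ in $S_G^\alpha$, then the limit satisfies (iii) for $S$.
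\end{lemma}

\begin{proof}
Write $Y^k=Y^k_0+\int_0^\cdot Z^kdB-F^k-A^k$, where $F^k$ collects the two generator terms. Below, $C$ does not depend on $k$. By (H2), $\|\Var(F^k)\|_\alpha\le C(1+\|Z^k\|_{H^\alpha})$. By the equation and the BDG inequality, the same bound holds for $\|A^k_T\|_\alpha$. It then holds for $\|\Var(A^k)\|_\alpha$, since $\Var(A^k)=A^k_T+2(A^k)^\downarrow_T$. Lemma \ref{energy} now gives $\|Z^k\|_{H^\alpha}^2\le C(1+\|Z^k\|_{H^\alpha})$, so all these quantities are bounded.

Applied to $Y^k-Y^j$, Lemma \ref{energy} yields $\|Z^k-Z^j\|_{H^\alpha}^2\le C\|Y^k-Y^j\|_{S^\alpha}$. Thus $Z^k$ converges. By the equation $A^k$ converges too, and \eqref{eq} passes to the limit. Fatou's lemma under each $P$ bounds $\|\Var(A)\|_\alpha$.

Property (ii) is preserved because $\hE_t$ is continuous on $L_G^1(\Omega_T)$. For (iii), take a subsequence along which $Y^k,S^k,A^k$ converge uniformly in time, q.s. Then $Y\le S$. On a compact time interval where $Y<S$, we have $Y^k<S^k$ for large $k$. So $A^k$ is nondecreasing there, and hence so is $A$.
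\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Lemma \ref{stab}, two solutions have the same $Y$. Uniqueness of the semimartingale decomposition under each $P$ identifies $Z$, and then $A$.

(b) Let $1<\alpha<\gamma<\beta$. By Lemma \ref{barrier}, for all $R\in\cI$ and $m\ge0$,
\[
\limsup_n\|(Y^n-S)^+\|_{S^\gamma}\le C\big(\|S-R\|_{S^\beta}+\|\delta^{R,m}\|_{M^\beta}\big).
\]
Let $m\to\infty$ and then $R\to S$. We find that $S\vee Y^n\to S$ in $S_G^\gamma$. By \eqref{pen} and Lemma \ref{stab} with exponent $\gamma$, the sequence $Y^n$ is Cauchy in $S_G^\alpha$, and it converges to the first component of any solution.

(c) Fix $\alpha\in(1,\beta)$. Suppose first that $S=R\in\cI$ and that $\delta^{R,m}=0$ for some $m$. For large $n$, Lemma \ref{barrier} gives $Y^n\le S+c_m/n$, whence
\[
(A^n)^\downarrow_T\le n\int_0^T(Y^n_s-S_s)^+ds\le c_mT .
\]
By (b), \eqref{pen} and Lemma \ref{closure}, there is a solution of order $\alpha$.

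Now let $S\in\cQ^\beta$, and take $R^k$ from Proposition \ref{approx}. Choose $m_k$ so that $\delta^k=\delta^{R^k,m_k}$ tends to zero in $M_G^\beta$. The parameters
\[
(\xi\wedge R^k_T,\ f-\delta^k,\ g-\delta^k,\ R^k)
\]
fall under the case just treated, with $m=m_k$. Denote their solution by $(\bar Y^k,\bar Z^k,\bar A^k)$. By Lemma \ref{stab}, $\bar Y^k$ converges in $S_G^\alpha$. By Lemma \ref{LS},
\[
(\bar A^k)^\downarrow_T\le\int_0^T|b^k_s|ds+C\int_0^T\big(|f(s,0,0)|+|g(s,0,0)|+|R^k_s|+|\sigma^k_s|+\delta^k_s\big)ds .
\]
The right side is bounded in $\|\cdot\|_\beta$ by Proposition \ref{approx}, however large $m_k$ may be. Lemma \ref{closure} gives a solution of order $\alpha$ for $(\xi,f,g,S)$, with $\|\Var(A)\|_\alpha<\infty$. By (a), it does not depend on $\alpha$.

If $\beta>2$, take $\alpha=2$. Then $N=-\int_0^\cdot(S-Y)dA$ is in $S_G^1$ by Lemma \ref{stieltjes}. It is nondecreasing wherever $-A$ is, so it is a $G$-submartingale by the two implications of Lemma \ref{select}. It is also nonincreasing by (iii). Hence it is a $G$-martingale, and (MC) holds.

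(d) If such a solution exists, take $X=Y$. Conversely, let $X\in\cQ^\gamma$ satisfy $Y^\infty\le X\le S$. We may assume that $\gamma<\beta$. Since $\xi=Y^\infty_T\le X_T$, part (c) gives a solution $(Y,Z,A)$ for the obstacle $X$.

We claim that $Y=Y^\infty$. Since $X\le S\vee Y^n$, Lemma \ref{stab} and \eqref{pen} give $Y\le Y^n$. The triple $(Y^n,Z^n,A^n)$ is also a solution for the obstacle $Y^n$, for which (iii) is trivial. So for $1<\alpha<\gamma$,
\[
\|(Y^n-Y)^+\|_{S^\alpha}\le C\|(Y^n-X)^+\|_{S^\gamma}\le C\|Y^n-Y^\infty\|_{S^\gamma}\to0 .
\]
This proves the claim, and shows that $Y^\infty\in\cQ^\alpha$.

To obtain (iii) for $S$, we improve the choice of $X$. Let $U=(S-Y^\infty)\wedge1$ and
\[
\psi_t=\min_{s\le t}(U_s+t-s).
\]
Then $\psi\in S_G^\alpha$, $0\le\psi\le U$, and $\psi_t>0$ exactly when $U_t>0$. Since $\psi_t-t$ is nonincreasing, $\Var(\psi)\le1+2T$. Thus $X'=Y^\infty+\psi$ is in $\cQ^\alpha$ and lies between $Y^\infty$ and $S$. By the claim, applied to $X'$, the solution for the obstacle $X'$ has first component $Y^\infty$. As $\{Y^\infty<X'\}=\{Y^\infty<S\}$, it is a solution for $S$.
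\end{proof}

\section{Two counterexamples}

In this section $\ls<\us$.

\subsection{An obstacle admitting no solution}

The following result should be compared with the last example in Remark \ref{examples}. Together they locate the threshold for existence on the H\"older scale.

\begin{theorem}\label{nonex}
There is a bounded function $h$ on $[0,T]\times\mathbb{R}$, with bounded derivative $\partial_xh$, which has the following properties. For each $\theta\in(0,1)$,
\begin{equation}\label{holder}
|h(t,x)-h(s,x)|\le C_\theta|t-s|^\theta,\qquad|\partial_xh(t,x)-\partial_xh(t,y)|\le C_\theta|x-y|^\theta .
\end{equation}
The process $S_t=h(t,B_t)$ is in $S_G^\beta$ for all $\beta>1$, and the reflected $G$-BSDE with parameters $(S_T,0,0,S)$ has no solution.
\end{theorem}

The obstacle will be a $G$-submartingale which is not a semimartingale under the measure of constant volatility $\us$. Pham and Zhang \cite[Remark 4.11]{PZ} had observed that the size of a $G$-submartingale does not control its semimartingale norm. We repeat a truncated singular profile periodically, following the idea of an elliptic example of Armstrong, Silvestre and Smart \cite{ASS}. The profile reflects the anomalous decay known for the Barenblatt equation \cite{KPV}; we construct it directly. Put $\mathcal{L}w=\partial_tw+\frac12\us^2\partial^2_{x}w$.

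\begin{lemma}\label{cell}
For each $N$ there is a smooth $\mathbb{Z}^2$-periodic function $w(t,x)$, vanishing for $t$ near $\mathbb{Z}$, such that
\[
\partial_tw+G(\partial_x^2w)\ge-1,\qquad\iint_{[0,1]^2}|\mathcal{L}w|\,dtdx\ge N .
\]
\end{lemma}

\begin{proof}
Let $\lambda=(\us^2-\ls^2)/3$ and
\[
a(x)=\ls^2+\lambda+\frac{\lambda}{1+x^2},\qquad\phi(x)=\exp\Big(-\int_0^x\frac{y}{a(y)}dy\Big).
\]
Since $a\pm\lambda\in[\ls^2,\us^2]$, we have $2G(r)\ge a(x)r+\lambda|r|$. Also $(a\phi')'=-\phi-x\phi'$. Therefore
\[
-\phi-x\phi'+2G(-\phi'')\ge a'\phi'+\lambda|\phi''|=q\phi,\qquad q=-\frac{xa'}{a}+\lambda\Big|\frac{x^2+xa'}{a^2}-\frac1a\Big| .
\]
The first term of $q$ is positive for $x\ne0$. The second is positive at $0$ and tends to infinity with $|x|$. Hence $\mu:=1+\inf q>1$, and $\Phi(\tau,x)=\tau^{-\mu/2}\phi(x/\sqrt\tau)$ satisfies
\begin{equation}\label{Phi}
\partial_\tau\Phi+G(-\partial_x^2\Phi)\ge0,\qquad\tau>0 .
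\end{equation}
The functions $\phi,\phi',\phi''$ have Gaussian decay. So $\Phi$, $\partial_\tau\Phi$, $\partial_x\Phi$ and $\partial^2_x\Phi$ are bounded on the part of $\{0<\tau\le1\}$ where $\tau\ge1/4$ or $|x|\ge1/8$.

Fix a smooth $\chi(t,x)\ge0$ which vanishes if $t\le1/8$ or $|x|\ge1/4$, and equals one if $t\ge1/4$ and $|x|\le1/8$. For $0<\varepsilon<1/4$ and $0\le t<1/2+\varepsilon$, set
\[
u(t,x)=-\chi(t,x)\Phi(1/2+\varepsilon-t,x)\le0 .
\]
By \eqref{Phi} and the bounds above, $\partial_tu+G(\partial^2_xu)\ge-C_0$, where $C_0>0$ does not depend on $\varepsilon$. Let $\rho(t)$ be smooth and nonincreasing, equal to one for $t\le1/2$ and to zero for $t\ge1/2+\varepsilon/2$. Define $w=\rho u/C_0$, extended by zero to $[0,1]\times[-1/2,1/2]$ and then periodically. Since $\rho'u\ge0$, we have $\partial_tw+G(\partial_x^2w)\ge-1$. Finally, integrating $\mathcal{L}w$ over $[0,1/2]\times[-1/2,1/2]$ gives
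\[
\iint_{[0,1]^2}|\mathcal{L}w|\ge-\int_{-1/2}^{1/2}w(1/2,x)dx\ge\frac{\varepsilon^{(1-\mu)/2}}{C_0}\int_{-1/8}^{1/8}\phi(y)dy .
\]
The right side tends to infinity as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
Let $\bar P\in\cP$ be the measure with $v\equiv\us^2$. For $k\ge0$ put $t_k=T(1-2^{-k})$ and $\Delta_k=t_{k+1}-t_k$. If $F$ is continuous and $\mathbb{Z}^2$-periodic, and $r=(\Delta_k/n)^{1/2}$ with integers $n\to\infty$, then
\begin{equation}\label{hom}
\int_{t_k}^{t_{k+1}}F\Big(\frac{t-t_k}{r^2},\frac{B_t}{r}\Big)dt\to\Delta_k\iint_{[0,1]^2}F\quad\text{in }L^2(\bar P).
\end{equation}
By uniform approximation it suffices to check this for $F(t,x)=e^{2\pi i(jt+lx)}$. If $l=0$, the two sides are equal. If $l\ne0$, the second moment of the left side is at most $\int_0^T\int_0^T\exp(-2\pi^2l^2\us^2|t-s|/r^2)dsdt$, which tends to zero.

Take $w_k$ from Lemma \ref{cell} with $N=(k+1)/\Delta_k$, and let $M_k$ be its $C^2$ norm. With $r_k=(\Delta_k/n_k)^{1/2}$, define the smooth function
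\[
h_k(t,x)=r_k^2\,w_k\Big(\frac{t-t_k}{r_k^2},\frac{x}{r_k}\Big)\one_{[t_k,t_{k+1}]}(t).
\]
By \eqref{hom} with $F=|\mathcal{L}w_k|$, we can choose the integer $n_k$ so large that $r_k\le1$ and
\begin{equation}\label{choice}
M_kr_k^{1/(k+1)}\le2^{-k},\qquad\bar P\Big(\int_{t_k}^{t_{k+1}}|\mathcal{L}h_k(t,B_t)|dt\ge k\Big)\ge1-2^{-k}.
\end{equation}
We have $|h_k|\le M_kr_k^2$, $|\partial_xh_k|\le M_kr_k$ and $|\partial_th_k|,|\partial_x^2h_k|\le M_k$. Thus $h_k$ satisfies \eqref{holder} with constant $2M_kr_k^{1-\theta}$. These constants are summable for each $\theta<1$, so $h=t+\sum_kh_k$ has the stated regularity.

Let $h^{k}=t+\sum_{j<k}h_j$ and $S^k_t=h^k(t,B_t)$. Then $S^k\in S_G^0$ and $S^k\to S$ uniformly. The $h_j$ have disjoint supports in time, so $\partial_th^k+G(\partial_x^2h^k)\ge0$. It\^o's formula gives $S^k=\int_0^\cdot\partial_xh^kdB-A^k$, where
\[
-A^k=\int_0^\cdot\big(\partial_th^k+G(\partial^2_xh^k)\big)ds+\Big(\frac12\int_0^\cdot\partial_x^2h^kd\qB-\int_0^\cdot G(\partial_x^2h^k)ds\Big).
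\]
The first term is nondecreasing and the second is a $G$-martingale \cite{P19}. Hence $(S^k,\partial_xh^k(\cdot,B),A^k)$ is a solution with parameters $(S^k_T,0,0,S^k)$.

Suppose that $(Y,Z,A)$ is a solution with parameters $(S_T,0,0,S)$. Lemma \ref{stab} gives $Y=\lim_kS^k=S$. On $[0,t_{k+1}]$ we have $S=S^{k+1}$, and so $A=A^{k+1}$ there. Under $\bar P$ this means that $-dA_t=(1+\mathcal{L}h_k(t,B_t))dt$ on $[t_k,t_{k+1}]$. By \eqref{choice}, $\Var(A)=\infty$ $\bar P$-a.s., a contradiction.
\end{proof}

\subsection{Failure of the exact Skorohod condition}

Li and Peng \cite{LP} proved uniqueness among solutions with the following additional property.
\begin{description}
\item[(SC)] $-A=K+N$, where $K_0=N_0=0$, $K$ is a nonincreasing $G$-martingale, $N$ is nondecreasing, and $\int_0^T(S_s-Y_s)dN_s=0$.
\end{description}
The existence of such a decomposition was posed as a problem in \cite[Section 3.1]{LS}.

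\begin{theorem}\label{noSC}
Let $c=(\ls^2+\us^2)/2$, $S_t=\qB_t-ct$, $\xi=S_T\wedge0$ and $f=g=0$. The unique solution does not satisfy (SC).
\end{theorem}

\begin{proof}
The process $S_t=(\us^2-c)t+(\qB_t-\us^2t)$ is a $G$-submartingale of finite variation. By Lemma \ref{select}, so is $Y=S\wedge0$. Since $Y$ is locally constant on $\{Y<S\}=\{S>0\}$, the solution is $(Y,0,-Y)$.

Suppose that (SC) holds. Then $N_T=Y_T-K_T$ is in $L_G^1(\Omega_T)$, so $P\mapsto E_P[N_T]$ is continuous. Let $\lambda=(\us^2-\ls^2)/2$ and
\[
p_n(t)=\lambda t/n,\qquad q_n(t)=-\lambda\,\mathrm{dist}\big(t,\tfrac Tn\mathbb{Z}\big).
\]
For a standard Brownian motion $W$, let $P_n$ and $Q_n$ be the laws of $(W_{ct+p_n(t)})_{t\le T}$ and $(W_{ct+q_n(t)})_{t\le T}$. They belong to $\cP$, and both sequences converge weakly to the law of $(W_{ct})_{t\le T}$.

Under $P_n$ we have $S-Y=p_n>0$ on $(0,T]$, so $N_T=0$. Under $Q_n$ we have $Y=q_n$. Since $dN\ge dY$ and $dN\ge0$, this gives $N_T\ge Y^\uparrow_T=\lambda T/2$. These two facts contradict the continuity of $E_P[N_T]$.
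\end{proof}

\begin{remark}
These data satisfy the assumptions of \cite{LP}. With the inactive lower obstacle $Y-1$ they also satisfy those of \cite{LS}. What fails is regularity in $\omega$. For every solution, the Jordan decomposition satisfies $\int_0^T(S-Y)dA^\downarrow=0$ by (iii), and $A^\uparrow$ is constant on $[t,T]$ under some $Q\in\cP(t,P)$ by Lemma \ref{select}. But $A^\uparrow_T$ need not lie in $L_G^1(\Omega_T)$. Our example uses a $d\qB$ term. We do not know whether (SC) can fail when $g=0$ and $S=S_0+\int_0^\cdot bds+\int_0^\cdot\sigma dB$.
\end{remark}

\section{Reflected $G$-BSDE with two obstacles}

Let $\lS\in S_G^\beta$ satisfy $\lS\le S$ and $\lS_T\le\xi$, and put $\varphi(x)=x^+\wedge1$. We call $(Y,Z,A)$ a solution with obstacles $(\lS,S)$ if it satisfies (i) and (iii) of Definition \ref{def} for some $\alpha>1$, if $\|\Var(A)\|_\alpha<\infty$, and if
\begin{description}
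\item[(ii$'$)] $Y\ge\lS$ and $-\int_0^\cdot\varphi(Y_s-\lS_s)dA_s$ is a $G$-submartingale.
\end{description}
The bounded process $\varphi(Y-\lS)$ belongs to every $S_G^q$, so this integral is in $S_G^1$ by Lemma \ref{stieltjes}.

\begin{theorem}\label{two}
Under (H1)--(H3) there is at most one solution with obstacles $(\lS,S)$. If $S\in\cQ^\beta$, a solution exists, and it has every order $\alpha\in(1,\beta)$.
\end{theorem}

\begin{proof}
For $i=1,2$, let $(Y^i,Z^i,A^i)$ be a solution with obstacles $(\lS^i,S)$, where $\lS^i\in S_G^\gamma$ and $1<\gamma\le\beta$. Put $D=(\lS^1-\lS^2)^+$. On $\{Y^1-Y^2>D\}$ we have $Y^1>\lS^1$ and $Y^2<S$. Lemma \ref{select}, applied to the process in (ii$'$) for $i=1$, therefore gives \eqref{sign}. By Theorem \ref{comp} and symmetry,
\begin{equation}\label{stab2}
\|Y^1-Y^2\|_{S^\alpha}\le C\|\lS^1-\lS^2\|_{S^\gamma},\qquad1<\alpha<\gamma .
\end{equation}
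Uniqueness follows.

Let $S\in\cQ^\beta$ and $1<\alpha<\gamma<\beta$. In this proof, $(Y^n,Z^n,\tilde A^n)$ denotes the solution from Theorem \ref{main}(c) with parameters $(\xi,f+n(y-\lS_t)^-,g,S)$, and
\[
A^n=\tilde A^n+n\int_0^\cdot(Y^n_s-\lS_s)^-ds .
\]
We have $\varphi(Y^n-\lS)dA^n=\varphi(Y^n-\lS)d\tilde A^n$. So by Lemma \ref{select}, $(Y^n,Z^n,A^n)$ is a solution for $(\xi,f,g)$ with obstacles $(\lS\wedge Y^n,S)$.

We show that $\lS\wedge Y^n\to\lS$ in $S_G^\gamma$. Take $R\in\cI$ with coefficients $b,\sigma$, take $m\ge0$ and $n\ge Lc_m$, and let
\[
\delta_s=(f(s,R_s,\sigma_s)+b_s+m)^-+(g(s,R_s,\sigma_s)+m)^- .
\]
As in Lemma \ref{barrier}, $Y'=R-c_m/n$ satisfies \eqref{eq} with generators $f+\delta$, $g+\delta$ and a process $A'$ such that $dA'\le c_mds$. On $\{Y'-Y^n>(R-\lS)^+\}$ we have $Y^n<\lS-c_m/n<S$, so $dA^n\ge c_mds$ there. Theorem \ref{comp}, with $Q=P$, gives
\[
\limsup_n\|(\lS-Y^n)^+\|_{S^\gamma}\le C\big(\|R-\lS\|_{S^\beta}+\|\delta\|_{M^\beta}\big).
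\]
Letting $m\to\infty$ and then $R\to\lS$ proves the convergence. By \eqref{stab2}, $Y^n$ converges in $S_G^\alpha$ to some $Y\ge\lS$.

The penalty $n(y-\lS_t)^-$ vanishes at $y=S_t$. Hence Proposition \ref{approx} and Lemma \ref{LS} give $(A^n)^\downarrow_T\le(\tilde A^n)^\downarrow_T\le\Var(W)$, where $W$ does not depend on $n$ and $\|\Var(W)\|_\beta<\infty$. By Lemma \ref{closure}, the triples converge to a limit which satisfies (i) and (iii), with $\|\Var(A)\|_\alpha<\infty$. Condition (ii$'$) passes to the limit by Lemma \ref{stieltjes}.
\end{proof}

\begin{remark}
The approximate Skorohod condition of \cite{LN,LS} requires $A$ to be a limit of processes $A^{n,+}-A^{n,-}-K^n$ whose three terms are bounded in $\|\cdot\|_{S^2}$. Here $A^{n,\pm}$ are nondecreasing, $K^n$ is a nonincreasing $G$-martingale, and $\int_0^T(Y-\lS)dA^{n,+}$ and $\int_0^T(S-Y)dA^{n,-}$ tend to zero. By Lemma \ref{stieltjes}, $-\int\varphi(Y-\lS)dA$ is then the limit of $\int\varphi(Y-\lS)d(A^{n,-}+K^n)$, and $\int\varphi(S-Y)dA$ is the limit of $\int\varphi(S-Y)d(A^{n,+}-K^n)$. This gives (ii$'$) and (iii). So under the hypotheses of \cite{LN,LS}, Theorem \ref{two} yields their solution. We do not claim that their approximating sequences exist for every $S\in\cQ^\beta$.
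\end{remark}

\end{document}
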